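\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bx}{{\bs x}}
\newcommand{\by}{{\bs y}}
\newcommand{\bz}{{\bs z}}
\newcommand{\bv}{{\bs v}}
\newcommand{\bphi}{{\bs \varphi}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wid}{width}

\title{Sharp Error Decay for Consistent Reconstruction\\
from Quantized Gaussian Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal in the unit ball of $\bb R^N$ is observed through $M$ Gaussian
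projections, each dithered and uniformly quantized with resolution
$\delta$. Jacques bounded the worst-case error of consistent
reconstruction by $O(\frac NM\log\frac M{\sqrt N})$ for $\delta=O(1)$.
This bound and its successors are separated from the known lower bounds
by logarithmic factors. We close the gap and find the leading constant.
As $M/N\to\infty$, uniformly in $N$ and in $0<\delta\leq\sqrt{M/N}$, the
error is, with probability tending to one,
$$
(1+o(1))\,\delta\,\min\Big\{\sqrt{\tfrac\pi2}\,\tfrac NM\log\tfrac{M}{\delta N},\
\big(2\log\tfrac MN\big)^{-1/2}\Big\}.
$$
The logarithm cannot be removed by any decoder: when the first term is the
smaller one, the best decoder gains asymptotically a factor of exactly two.
For $K$-sparse signals we determine the error within a factor $2+o(1)$,
and with its exact constant when the quantization is fine enough. We do the
same for reconstructions that are only approximately consistent. The lower
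bounds come from a weighted second moment argument on segments aligned with
the origin.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic model of digital acquisition records a signal $\bx$ from a bounded
set $\cl K\subset\bb R^N$ as
\begin{equation}
\label{eq:model}
\bs q(\bx)=\cl Q_\delta(\bs\Phi\bx+\bs\xi),\qquad
\cl Q_\delta(y):=\delta\big(\lfloor y/\delta\rfloor+\tfrac12\big).
\end{equation}
Here the quantizer acts on each coordinate, $\bs\Phi\in\bb R^{M\times N}$
has independent standard Gaussian entries, and the dither $\bs\xi$ is
uniform on $[0,\delta]^M$ and independent of $\bs\Phi$. When $\cl K$ is the
unit ball, this is Gaussian random frame coefficient quantization (GRFCQ).
When $\cl K$ consists of the $K$-sparse vectors of that ball, it is
quantized compressed sensing (QCS).

The level sets of $\bs q$ divide $\cl K$ into cells. A reconstruction is
\emph{consistent} if it lies in the cell of the signal \cite{TV,GVT}. The
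worst error of consistent reconstruction is therefore the largest diameter
of a cell. The main theorem of Jacques \cite[Theorem 1]{J16} states that, in
GRFCQ, this diameter is at most $\epsilon_0$ with probability at least
$1-\eta$ provided
\begin{equation}
\label{eq:old}
M\geq\tfrac{4\delta+2\epsilon_0}{\epsilon_0}
\big(N\log\tfrac{29\sqrt N}{\epsilon_0}+\log\tfrac1{2\eta}\big).
\end{equation}
For $\delta=O(1)$ this gives an error $O(\frac NM\log\frac M{\sqrt N})$. The
same paper treats sparse signals and approximate consistency.

Later work reached more general signal sets, sub-Gaussian matrices and other
quantizers \cite{OR,J17,DM,CY}, and efficient algorithms now attain the
same rates up to logarithms \cite{CY}. In the other direction, counting cells
shows that at fixed resolution every decoder has error $\Omega(N/M)$, or
$\Omega(K/M)$ in QCS \cite{GVT,BJKS,CY}. To our knowledge it has remained
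open whether the logarithms belong to the model or only to the proofs.

This paper makes three contributions.

First, we compute the largest cell diameter in GRFCQ up to a factor
$1+o(1)$ (Theorem~\ref{thm:frame}). Only the redundancy $M/N$ has to be
large; the dimension may be fixed or grow at any speed. In the terms of
\eqref{eq:old}, the number of measurements needed for a small error
$\epsilon_0$ has a sharp threshold at
$\sqrt{\pi/2}\,(\delta/\epsilon_0)N\log(1/\epsilon_0)$
(Corollary~\ref{cor:threshold}). We also compute the error of the best
possible decoder (Theorem~\ref{thm:decoder}).

Second, we find the order of the error in QCS with all its logarithms, and
its constant within a factor two (Theorem~\ref{thm:sparse}).

Third, we extend these bounds to vectors whose observations differ by up to
$r$ quantization steps (Theorem~\ref{thm:almost}).

Sec.~\ref{sec:main} states the results. Sec.~\ref{sec:discussion} compares
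them with earlier work and says where the methods come from. The proofs are
in Sec.~\ref{sec:proofs}, except for the construction of the weights used in
the lower bound, which is in Appendix~\ref{app:weights}.

\paragraph*{Conventions:} Logarithms are natural and $\|\cdot\|$ is the
Euclidean norm. We write $\bb B^N$ for the closed unit ball, $\Sigma_K$ for
the vectors with at most $K$ nonzero entries, and $\bx_S$ for the restriction
of $\bx$ to an index set $S$. The rows of $\bs\Phi$ are $\bphi_i^T$, and
$(\bphi,\xi)$ is a generic copy of $(\bphi_i,\xi_i)$. The standard normal
density is $\gamma$. The circumradius $\rad(P)$ is the radius of the smallest
closed ball containing $P$.

\section{Main Results}
\label{sec:main}

Let $d(\bx,\by):=\|\bs q(\bx)-\bs q(\by)\|_1/\delta$ be the number of
quantization thresholds separating $\bx$ from $\by$. For $r\geq0$ the errors
studied in \cite{J16} are
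$$
\cl E^r_\delta(\cl K):=\sup\{\|\bx-\by\|:\ \bx,\by\in\cl K,\ d(\bx,\by)\leq r\},
\qquad \cl E_\delta(\cl K):=\cl E^0_\delta(\cl K).
$$
They are random variables, being functions of $(\bs\Phi,\bs\xi)$.

\begin{theorem}[Sharp consistency error -- GRFCQ case]
\label{thm:frame}
For every $\theta\in(0,1)$ there are $\alpha_0,c>0$, depending only on
$\theta$, with the following property. Let $N\geq1$,
$\alpha:=M/N\geq\alpha_0$ and $0<\delta\leq\sqrt\alpha$, and put
\begin{equation}
\label{eq:star}
\epsilon_\star:=\delta\min\Big\{\sqrt{\frac\pi2}\,\frac NM\log\frac M{\delta N},\
\frac1{\sqrt{2\log(M/N)}}\Big\}.
\end{equation}
Then, with probability at least $1-\alpha^{-c}$,
$$
(1-\theta)\,\epsilon_\star\ \leq\ \cl E_\delta(\bb B^N)\ \leq\ (1+\theta)\,\epsilon_\star .
$$
\end{theorem}
\begin{proof}
This is the case $K=N$, $r=0$ of Theorem~\ref{thm:almost} below.
\end{proof}

The second term in \eqref{eq:star} matters only when $\delta$ is almost
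exponentially small in $M/N$. At fixed resolution we obtain the following
replacement for \eqref{eq:old}, together with its converse.

\begin{corollary}[Threshold for the number of measurements]
\label{cor:threshold}
Fix $\delta>0$ and $\theta\in(0,1)$. There are $\epsilon_1,c>0$, depending
only on $(\delta,\theta)$, such that for all $N\geq1$,
$0<\epsilon_0\leq\epsilon_1$ and $0<\eta<1$,
\begin{align*}
M\geq(1+\theta)\sqrt{\tfrac\pi2}\,\tfrac\delta{\epsilon_0}
\big(N\log\tfrac1{\epsilon_0}+\log\tfrac1\eta\big)
&\quad\Longrightarrow\quad
\bb P[\cl E_\delta(\bb B^N)\leq\epsilon_0]\geq1-\eta,\\
M\leq(1-\theta)\sqrt{\tfrac\pi2}\,\tfrac\delta{\epsilon_0}\,N\log\tfrac1{\epsilon_0}
&\quad\Longrightarrow\quad
\bb P[\cl E_\delta(\bb B^N)\leq\epsilon_0]\leq\epsilon_0^{\,c}.
\end{align*}
\end{corollary}
\begin{proof}
See Sec.~\ref{sec:threshold}.
\end{proof}

A decoder can do better than returning an arbitrary point of the cell. Let
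$$
\cl R_\delta(\cl K):=\inf_{\cl D}\ \sup_{\bx\in\cl K}\|\bx-\cl D(\bs q(\bx))\|,
$$
where $\cl D$ ranges over all maps into $\bb R^N$ and may depend on
$(\bs\Phi,\bs\xi)$. This is the largest circumradius of a cell, so
$\frac12\cl E_\delta\leq\cl R_\delta\leq\cl E_\delta$. The left inequality
turns out to be asymptotically tight.

\begin{theorem}[Error of the optimal decoder -- GRFCQ case]
\label{thm:decoder}
In the setting of Theorem~\ref{thm:frame}, with suitable $\alpha_0$ and $c$,
suppose that the minimum in \eqref{eq:star} is attained by the first term.
Then, with probability at least $1-\alpha^{-c}$,
$$
(1-\theta)\sqrt{\frac\pi8}\,\frac{\delta N}M\log\frac M{\delta N}
\ \leq\ \cl R_\delta(\bb B^N)\ \leq\
(1+\theta)\sqrt{\frac\pi8}\,\frac{\delta N}M\log\frac M{\delta N}.
$$
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:decoder}.
\end{proof}

For sparse signals, let $1\leq K\leq N$ and $D:=K\log(eN/K)$. Given an
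oversampling ratio $\alpha$, which each statement specifies, set
\begin{equation}
\label{eq:H}
a:=\log\frac NK,\qquad b:=\log\frac\alpha\delta,\qquad
H_-:=K(a+b),\qquad H_+:=K\big(a+\max(a,b)\big).
\end{equation}
Note that $H_-\leq H_+\leq2H_-$ when $b\geq 0$, and that $H_+=H_-$ when
$a\leq b$.

\begin{theorem}[Consistency error -- QCS case]
\label{thm:sparse}
For every $\theta\in(0,1)$ there are $\alpha_0,c>0$, depending only on
$\theta$, such that if $\alpha:=M/D\geq\alpha_0$ and
$0<\delta\leq\sqrt\alpha$, then with probability at least $1-\alpha^{-c}$,
$$
(1-\theta)\min\Big\{\sqrt{\frac\pi2}\frac{H_-}M,\frac1{\sqrt{2\log\alpha}}\Big\}
\leq\frac{\cl E_\delta(\Sigma_K\cap\bb B^N)}\delta\leq
(1+\theta)\min\Big\{\sqrt{\frac\pi2}\frac{H_+}M,\frac1{\sqrt{2\log\alpha}}\Big\}.
$$
\end{theorem}
\begin{proof}
This is the case $r=0$ of Theorem~\ref{thm:almost}.
\end{proof}

At fixed resolution, both $\cl E_\delta$ and $\cl R_\delta$ are thus of order
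$\frac{\delta K}M(\log\frac NK+\log\frac M{\delta D})$. The constant for
$\cl E_\delta$ is exact as soon as $\delta\leq M/(N\log(eN/K))$.

To allow inconsistencies, define $\Lambda_r(H)$, for $r\geq0$ and $H>0$, as
the unique $\lambda>r$ with
$$
\lambda-r-r\log(\lambda/r)=H,
$$
where $\Lambda_0(H)=H$. Since
$0\leq\log(\lambda/r)\leq2(\sqrt{\lambda/r}-1)$,
\begin{equation}
\label{eq:Lambda}
r+H\ \leq\ \Lambda_r(H)\ \leq\ (\sqrt r+\sqrt H)^2 .
\end{equation}

\begin{theorem}[Error for almost consistent vectors]
\label{thm:almost}
For every $\theta\in(0,1)$ there are $\alpha_0,c>0$, depending only on
$\theta$, with the following property. Let $1\leq K\leq N$, $r\geq0$,
$\alpha:=M/(D+r)\geq\alpha_0$ and $0<\delta\leq\sqrt\alpha$, and put
$$
\epsilon_\pm:=\delta\min\Big\{\sqrt{\frac\pi2}\,\frac{\Lambda_r(H_\pm)}M,\
\frac1{\sqrt{2\log\alpha}}\Big\}.
$$
Then, with probability at least $1-\alpha^{-c}$,
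$$
(1-\theta)\,\epsilon_-\ \leq\ \cl E^r_\delta(\Sigma_K\cap\bb B^N)\ \leq\ (1+\theta)\,\epsilon_+ .
$$
\end{theorem}
\begin{proof}
See Secs.~\ref{sec:upper} and~\ref{sec:lower}.
\end{proof}

\begin{remark}
We always have $\epsilon_+\leq2\epsilon_-$, because
$\Lambda_r(2H)\leq\Lambda_{2r}(2H)=2\Lambda_r(H)$. If $a\leq b$, and in
particular in GRFCQ, then $\epsilon_+=\epsilon_-$.
\end{remark}

\begin{remark}
By \eqref{eq:Lambda}, no logarithm multiplies $r$. In
\cite[Theorem 3]{J16} one does, and for $r=\rho M$ the bias in
\cite[Theorem 4]{J16} is at least $4\rho\delta\log(e/\rho)$.
Theorem~\ref{thm:almost} describes the whole passage from exact consistency
to the bias $\sqrt{\pi/2}\,\rho\delta$. That limiting value can also be read
from the embedding in \cite{J17}.
\end{remark}

\begin{remark}
The two vectors that give the lower bound are positive multiples of one
another. For $r=0$, a decoder therefore has worst-case error at least
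$\frac12(1-\theta)\epsilon_-$ even if it is told the support and the
direction $\bx/\|\bx\|$ of the signal.
\end{remark}

\section{Discussion}
\label{sec:discussion}

The first term of \eqref{eq:star} is easy to guess. One measurement cuts a
short segment of length $\epsilon$ with probability close to
$p=\sqrt{2/\pi}\,\epsilon/\delta$; this is the Buffon needle picture of
\cite{J16}. The ball has room for about $\epsilon^{-N}$ well separated
segments, and solving $\epsilon^{-N}e^{-Mp}=1$ gives the formula. The
difficulty is to prove that an uncut segment exists. Every measurement acts on
the whole ball, so distant segments are dependent. When $M/N$ is held
fixed and $N$ grows, these dependencies can inflate a plain second moment by
a factor exponential in $N$.

Two comparisons show where the logarithm comes from. For one fixed signal and
a frame drawn uniformly from the sphere of radius $\sqrt N$, Powell and
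Whitehouse \cite{PW} obtain a root mean square error $O(\delta N/M)$. A
designed acquisition reaches this order for all signals at once: if $N$
divides $M$, use each canonical vector, scaled by $\sqrt N$, as a row $M/N$
times with equally spaced dithers. The cells then lie in cubes of diameter
$\delta N/M$. So the logarithm arises from asking a \emph{random}
acquisition to serve \emph{every} signal. Counting arguments that apply to all
such matrices and dithers cannot detect it.

Among more recent results, Chen and Yuan \cite{CY} prove upper and lower
bounds for dithered multi-bit sensing that agree up to logarithms. Lybrand, Ma
and Saab \cite{LMS} bound the cells of spherical Gaussian tessellations, again
up to logarithms. Chen, Mazumdar and Yuan \cite{CMY} construct
indistinguishable pairs in one-bit models, which gives the right power of $M$
for approximately sparse signals but leaves logarithmic gaps. Kontorovich and
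Larsen \cite{KL} show that the logarithm in the distribution-free error bound
for consistent halfspace classifiers is needed; here the distribution is
prescribed. In fixed dimension, extremes of the inradius and of some intrinsic
volumes are known for cells of Poisson hyperplane mosaics \cite{CH,Otto}. For
$N=1$, Theorem~\ref{thm:frame} is an analogue of the classical law of the
largest spacing between random points.

Our upper bound uses thresholds crossed with a margin, as in Plan and
Vershynin \cite{PV}, and discards the few rows on which a net approximation is
poor, in the manner of \cite{OR,DM}. We claim no novelty for this method or
for the order of magnitude it gives. What we add is the bookkeeping that keeps
the leading constant.

The main new step is the lower bound. Weighting solutions so that the term
linear in the overlap drops out of a second moment is an idea of Achlioptas
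and Peres \cite{AP}. The same cancellation holds by symmetry in the perceptron
models of \cite{APZ}, and a weighted second moment is used for empty convex
bodies in \cite{PY}. We apply the idea to segments aligned with the origin.
Whether such a segment is cut depends on one Gaussian variable and the dither,
so the cancellation can be arranged in a single Hermite expansion.

Some questions remain. We do not determine the constant in QCS when $a>b$,
nor the constant of the optimal decoder outside the range of
Theorem~\ref{thm:decoder}. Also, while \eqref{eq:old} is explicit for every
$\epsilon_0$, we have not computed the thresholds $\alpha_0$ and $\epsilon_1$.

\section{Proofs}
\label{sec:proofs}

Fix $\theta\in(0,1)$ and let $\cl K=\Sigma_K\cap\bb B^N$. To obtain an
arbitrary confidence level in Corollary~\ref{cor:threshold}, we carry an extra
parameter $u\geq0$. Put
$$
n:=D+r+u,\qquad \alpha:=M/n,\qquad \ell:=\log\alpha,
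$$
assume $0<\delta\leq\sqrt\alpha$, define $a,b,H_\pm$ by \eqref{eq:H}, and let
\begin{equation}
\label{eq:eps}
\lambda_\pm:=\Lambda_r(H_\pm+u),\qquad
\epsilon_\pm:=\delta\min\big\{\sqrt{\pi/2}\,\lambda_\pm/M,\ 1/\sqrt{2\ell}\big\}.
\end{equation}
For $u=0$ this is the notation of Theorem~\ref{thm:almost}.

Throughout, $C$ and $c$ are positive constants that depend only on $\theta$
and may change from line to line. The symbol $o(1)$ denotes a quantity bounded
in absolute value by a function of $(\theta,\alpha)$ alone that tends to zero
as $\alpha\to\infty$. \emph{All statements are for $\alpha$ large enough in
terms of $\theta$.}

We have $b\geq\ell/2\geq2$, hence $D\leq H_-\leq H_+\leq Db$. With
\eqref{eq:Lambda} this gives
\begin{equation}
\label{eq:basic}
\max(n,Kb)\leq\lambda_\pm\leq2bn,\qquad
e^{-b}\leq\epsilon_\pm\leq3be^{-b},\qquad
\frac1\alpha\leq\frac{\epsilon_\pm}\delta\leq\frac1{\sqrt{2\ell}}.
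\end{equation}
Let $h(\tau):=1-\tau+\tau\log\tau$. This function is continuous on $[0,1]$ and
decreases from $1$ to $0$, and
\begin{equation}
\label{eq:h}
\lambda_\pm\,h(r/\lambda_\pm)=H_\pm+u.
\end{equation}
We use Chernoff's bounds for binomial variables. In particular, if the mean is
at least $\lambda$ and $0\leq r'\leq\lambda$, the variable is at most $r'$ with
probability at most $e^{-\lambda h(r'/\lambda)}$. We also use that a subset of a
ball of radius $R$ in $\bb R^k$ contains an $s$-net of size at most
$(1+2R/s)^k$.

Theorem~\ref{thm:almost} follows from the next two propositions with $u=0$.

\begin{proposition}
\label{prop:upper}
$\bb P[\cl E_\delta^r(\cl K)>(1+\theta)\epsilon_+]\leq e^{-u}\alpha^{-cK}$.
\end{proposition}

\begin{proposition}
\label{prop:lower}
Let $u=0$. With probability at least $1-\alpha^{-c}$, there are
$\bx^-,\bx^+\in\cl K$, positive multiples of one another, with
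$\|\bx^+-\bx^-\|=(1-\theta)\epsilon_-$ and $d(\bx^-,\bx^+)\leq r$.
\end{proposition}

\subsection{Upper Bound on the Consistency Error}
\label{sec:upper}

We prove Proposition~\ref{prop:upper}. Let $\epsilon:=(1+\theta)\epsilon_+$.
The first lemma controls the rows on which a net approximation is poor.

\begin{lemma}
\label{lem:outliers}
With probability at least $1-e^{-n\ell}$, every $\bz\in\Sigma_{2K}$ satisfies
$$
\#\{i:|\bphi_i^T\bz|>\ell\|\bz\|\}\leq n/\sqrt\ell.
$$
\end{lemma}
\begin{proof}
Let $k:=\lfloor n/\sqrt\ell\rfloor+1\leq M$. If the claim fails, there are
index sets $S,S'$ of size $K$ and a signed sum of $k$ distinct rows whose
restriction to $S\cup S'$ has norm greater than $k\ell$. For a fixed choice,
the squared norm divided by $k$ is a chi-square variable $Y$ with at most $2K$
degrees of freedom. Since $\bb Ee^{Y/4}\leq2^K$, we have
$\bb P[Y>k\ell^2]\leq2^Ke^{-k\ell^2/4}$. The number of choices is at most
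$\binom NK^2(2eM/k)^k\leq e^{2D+2k\ell}$. The failure probability is therefore
at most
$$
\exp(3n+2k\ell-k\ell^2/4)\leq\exp(3n-n\ell^{3/2}/5)\leq e^{-n\ell}.
$$
\end{proof}

We now distinguish which term attains the minimum defining $\epsilon_+$.

\subsubsection{The main regime}

Suppose it is the first term, so that
$M\sqrt{2/\pi}\,\epsilon/\delta=(1+\theta)\lambda_+$. For a finite set
$P\subset\bb R^N$ let
$$
V_P:=\max_{\bz\in P}\bphi^T\bz-\min_{\bz\in P}\bphi^T\bz,\qquad
\wid(P):=\bb EV_P.
$$
Say that row $i$ \emph{cuts $P$ firmly} if there are $\bz,\bz'\in P$ and
$y\in\delta\bb Z$ with
$$
\bphi_i^T\bz+\xi_i+\epsilon/\ell\ <\ y\ <\ \bphi_i^T\bz'+\xi_i-\epsilon/\ell.
$$
We need only pairs here, but Sec.~\ref{sec:decoder} uses sets of up to
$J:=\lceil4/\theta\rceil$ points.

\begin{lemma}
\label{lem:firm}
Let $j\in\{1,2\}$. Let $P$ be a fixed set of at most $J$ points, of diameter at
most $2\epsilon$, with
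$\wid(P)\geq j(1-\theta/4-2/\ell^2)\sqrt{2/\pi}\,\epsilon$. The probability
that at most $r+Jn/\sqrt\ell$ rows cut $P$ firmly is at most
$\exp(-j(H_++u+c\lambda_+))$.
\end{lemma}
\begin{proof}
Averaging first over the dither, a row cuts $P$ firmly with probability
$$
\bb E\min\Big\{1,\frac{(V_P-2\epsilon/\ell)_+}\delta\Big\}
\geq\frac{\wid(P)-2\epsilon/\ell}\delta-\frac{\bb EV_P^2}{\delta^2}
=\frac{\wid(P)-o(\epsilon)}\delta,
$$
because $\bb EV_P^2\leq C\epsilon^2$ and $\epsilon/\delta=o(1)$. Put
$\varkappa:=1+\theta/2$, which is less than $(1+\theta)(1-\theta/4)$. The
number of firm cuts is then binomial with mean at least $j\varkappa\lambda_+$.

Let $\tau:=r/\lambda_+<1$. By \eqref{eq:basic}, $Jn/\sqrt\ell=o(\lambda_+)$.
Since $h$ is decreasing and uniformly continuous, Chernoff's bound gives a
probability at most $\exp(-j\lambda_+(\varkappa h(\tau/\varkappa)-o(1)))$.
Finally,
$$
\varkappa h(\tau/\varkappa)=h(\tau)+\varkappa-1-\tau\log\varkappa
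\geq h(\tau)+(\varkappa-1-\log\varkappa).
$$
The last bracket is a positive constant, and \eqref{eq:h} concludes.
\end{proof}

Suppose that $\bx,\by\in\cl K$ satisfy $d(\bx,\by)\leq r$ and
$\|\bx-\by\|>\epsilon$. Let $\bv:=(\by-\bx)/\|\by-\bx\|$. Set $j=1$ if
$\|\bx-\by\|\leq2\epsilon$, and $j=2$ otherwise. The quantizer is monotone, so
$d(\bx,\bx+j\epsilon\bv)\leq r$. Choose sets $S,S'$ of size $K$ containing the
supports of $\bx$ and $\by$.

Using deterministic nets, approximate $\bx$ within $\epsilon/(2\ell^2)$ by
$\bar\bx$ supported on $S$. Approximate $\bv$ within $1/(4\ell^2)$ by a unit
vector $\bar\bv$ supported on $S\cup S'$. The pair
$P=\{\bar\bx,\bar\bx+j\epsilon\bar\bv\}$ has width $j\sqrt{2/\pi}\,\epsilon$.
Its points differ from $\bx$ and $\bx+j\epsilon\bv$ by $2K$-sparse vectors of
norm at most $\epsilon/\ell^2$. On the event of Lemma~\ref{lem:outliers}, all
but $2n/\sqrt\ell$ of the rows that cut $P$ firmly therefore separate $\bx$
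from $\bx+j\epsilon\bv$. So at most $r+2n/\sqrt\ell$ rows cut $P$ firmly.

We count the pairs $P$ that are needed. The number of $(S,S')$ with
$\#(S\cap S')=k$ is at most
$$
\binom NK\binom Kk\binom N{K-k}\leq C^Ke^{(2K-k)a},
$$
since $\binom Ni\leq(N/K)^iK^i/i!\leq e^{ia+K}$. There are at most
$(C\ell^2)^{2K}$ choices for $\bar\bv$. To count the $\bar\bx$, recall that
$\epsilon\geq e^{-b}$ and $K\log\ell=o(\lambda_+)$.

If $j=1$, then $\|\bx_{S\setminus S'}\|\leq\|\bx-\by\|\leq2\epsilon$. Covering
$\bx_{S\cap S'}$ and $\bx_{S\setminus S'}$ separately takes at most
$(C\ell^2)^Ke^{kb}$ points. As $(2K-k)a+kb\leq H_+$ for $0\leq k\leq K$, the
total number of pairs is at most $e^{H_++o(\lambda_+)}$.

If $j=2$, covering $\bx_S$ takes at most $(C\ell^2)^Ke^{Kb}$ points. As
$K(2a+b)\leq2H_+$, the total is at most $e^{2H_++o(\lambda_+)}$.

Lemmas~\ref{lem:outliers} and~\ref{lem:firm} and a union bound now give
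$$
\bb P[\cl E^r_\delta(\cl K)>\epsilon]\leq e^{-n\ell}+2e^{-u-c\lambda_+}
\leq e^{-u}\alpha^{-cK}.
$$

\subsubsection{Very fine quantization}

Suppose now that $\delta/\epsilon=\sqrt{2\ell}/(1+\theta)$. For each pair
$(S,S')$ take a $(1/\ell)$-net of the unit vectors supported on $S\cup S'$.
Together these nets have at most $e^{2D}(3\ell)^{2K}\leq e^{n\ell}$ points.
For a net point $\bar\bv$, the number of rows with
$|\bphi_i^T\bar\bv|\geq\delta/\epsilon+1$ is binomial with mean
$$
M\alpha^{-(1+\theta)^{-2}-o(1)}\geq n\alpha^{\theta/2}.
$$
This number exceeds $2n$ except with probability
$\exp(-n\alpha^{\theta/2}/8)\leq e^{-2n\ell}$.

Take a union bound and intersect with the event of Lemma~\ref{lem:outliers}.
With probability at least $1-2e^{-n\ell}$, every unit vector
$\bv\in\Sigma_{2K}$ has more than $r$ rows with
$|\bphi_i^T\bv|\geq\delta/\epsilon$. If $\bx,\by\in\cl K$ and
$\|\bx-\by\|\geq\epsilon$, more than $r$ projections of $\bx-\by$ then have
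magnitude at least $\delta$, so $d(\bx,\by)>r$. This completes the proof of
Proposition~\ref{prop:upper}.

\subsection{Lower Bound on the Consistency Error}
\label{sec:lower}

We prove Proposition~\ref{prop:lower}. Let $u=0$ and write
$$
H:=H_-,\quad \epsilon:=(1-\theta)\epsilon_-,\quad \sigma:=\epsilon/\delta,\quad
p:=\sqrt{2/\pi}\,\sigma,\quad t:=(1+\theta)\sqrt{2\ell}.
$$
By \eqref{eq:eps} and \eqref{eq:basic},
\begin{equation}
\label{eq:par}
Mp\leq(1-\theta)\lambda_-,\quad \sigma t\leq1-\theta^2,\quad
t^2\leq16b,\quad \epsilon t=o(1),\quad e^{-t^2/2}\leq\alpha^{-1-2\theta}.
\end{equation}

For $1/4\leq\|\bx\|\leq1/2$, consider the radial segment with endpoints
$\bx^\pm:=\bx\pm\frac\epsilon2\bx/\|\bx\|$. For one measurement
$(\bphi,\xi)$, put
$$
g_\bx:=\frac{\bphi^T\bx}{\|\bx\|},\qquad
X_\bx:=\frac{|\cl Q_\delta(\bphi^T\bx^++\xi)-\cl Q_\delta(\bphi^T\bx^-+\xi)|}{\delta},
\qquad I_\bx:=X_\bx\one_{|g_\bx|\leq t}.
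$$
Then $g_\bx$ is standard normal and $\bb E_\xi X_\bx=\sigma|g_\bx|$. Since
$\sigma t<1$, we have $I_\bx\in\{0,1\}$. The sum of $X_\bx$ over the $M$
measurements is $d(\bx^-,\bx^+)$.

For each $\bx$ we shall define a new law of the measurements under which this
sum is at most $r$ with high probability. A second moment bound, averaged over
$\bx$, then transfers the existence of such a segment to the true law.

\subsubsection{Changing the law of the measurements}

The new law makes cuts rarer by a factor $\tau$. Let $\tau_0:=r/\lambda_-$,
and define $\theta_1\in(0,\theta/2]$ by $h(\theta_1)=1-\theta/2$. Set
$$
\tau:=\begin{cases}0&\text{if }\tau_0\leq\theta_1,\\
\tau_0&\text{if }\theta_1<\tau_0<1-\theta/2,\\
1&\text{if }\tau_0\geq1-\theta/2.\end{cases}
$$
In each case $(1-\theta/2)\tau\leq\tau_0$ and
$(1-\theta/2)h(\tau)\leq h(\tau_0)$. Using \eqref{eq:h}, \eqref{eq:par} and
$1-\theta\leq(1-\theta/2)^2$, we get
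\begin{gather}
\label{eq:tau1}
Mp\,\tau\leq(1-\theta/2)\,r,\qquad Mp\,h(\tau)\leq(1-\theta/2)\,H,\\
\label{eq:tau2}
\tau>0\ \Rightarrow\ r\geq c\ell,\qquad\qquad
\tau<1\ \Rightarrow\ Mp\leq CH\leq CDb .
\end{gather}

When $r$ is small we must also exclude rows with $|g_\bx|>t$. Let
$\chi(g):=\one_{|g|\leq t}$ if $r\leq D$, and $\chi\equiv1$ if $r>D$. Let
$p_0:=1-\int\chi\gamma$. In both cases \eqref{eq:basic} and \eqref{eq:par} give
\begin{equation}
\label{eq:p0}
p_0=o(\sigma),\qquad Mp_0\leq2D\alpha^{-2\theta}.
\end{equation}

The next lemma is the core of the argument. Its essential feature is that the
bound in (c) has no term linear in $\bx^T\by$.

\begin{lemma}
\label{lem:weights}
There are weights $w_\bx(\bphi,\xi)\geq0$, for $1/4\leq\|\bx\|\leq1/2$, jointly
measurable and with $\bb Ew_\bx=1$, such that:
\begin{enumerate}
\item[(a)] $w_\bx\leq C\chi(g_\bx)$ and $\bb E[w_\bx I_\bx]\leq(1+o(1))\tau p$;
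\item[(b)] $\bb E(w_\bx-w_\bx^\circ)^2=o(\sigma)$, where
$w_\bx^\circ:=1-(1-\tau)I_\bx$;
\item[(c)] if $2\epsilon\leq s\leq1/4$ and $\|\bx-\by\|\geq s$, then
$$
\bb E[w_\bx w_\by]\leq1+C\kappa\,(\bx^T\by)^2,\qquad
\kappa:=p_0+\sigma\sqrt{\epsilon t}+\sigma\epsilon t^2/s;
$$
\item[(d)] if $\tau=1$ and $\chi\equiv1$, then $w_\bx\equiv1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:weights}.
\end{proof}

Let $W_\bx:=\prod_{i=1}^Mw_\bx(\bphi_i,\xi_i)$, and let $\bb P_\bx$ be the law
with density $W_\bx$ with respect to $\bb P$. Under $\bb P_\bx$ the
measurements are still independent and identically distributed.

\begin{lemma}
\label{lem:planted}
We have $\bb P_\bx[d(\bx^-,\bx^+)>r]\leq\alpha^{-c}$. If $\tau<1$, then also
$\bb P_\bx[W_\bx>e^{(1-\theta/4)H}]\leq\alpha^{-c}$.
\end{lemma}
\begin{proof}
Under $\bb P_\bx$, the sum of $I_\bx$ over the measurements is binomial. If
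$\tau=0$ it vanishes almost surely, by (a). Otherwise its mean is at most
$(1+o(1))(1-\theta/2)r$, by (a) and \eqref{eq:tau1}. It then exceeds
$(1-\theta/4)r$ with probability at most $e^{-cr}\leq\alpha^{-c}$, by
\eqref{eq:tau2}.

If $r\leq D$, there are almost surely no rows with $|g_\bx|>t$. If $r>D$, their
expected contribution to $d(\bx^-,\bx^+)$ is at most
$$
CM\sigma\,\bb E\big[|g_\bx|\one_{|g_\bx|>t}\big]\leq CMe^{-t^2/2}
\leq Cr\alpha^{-2\theta}.
$$
By Markov's inequality it exceeds $\theta r/4$ with probability at most
$C\alpha^{-2\theta}$. This proves the first claim.

For the second, let $0<\nu\leq1$ and
$h_\nu(y):=y^{1+\nu}-1-(1+\nu)(y-1)$ for $y\geq0$. This function is
nonnegative, vanishes at $1$, and satisfies $|h_\nu'(y)|\leq2|y-1|$. Hence
$$
|h_\nu(w_\bx)-h_\nu(w_\bx^\circ)|\leq
2|w_\bx-w_\bx^\circ|\,\big(I_\bx+|w_\bx-w_\bx^\circ|\big).
$$
As $\bb EI_\bx\leq p$, property (b) and Cauchy--Schwarz show that the right side
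has mean $o(p)$. Next, $e^{-z}\leq1-z+z^2/2$ for $z\geq0$ gives
$$
h_\nu(\tau)=\tau(\tau^\nu-1)+\nu(1-\tau)\leq\nu h(\tau)+\nu^2 .
$$
Therefore
$\bb Ew_\bx^{1+\nu}=1+\bb Eh_\nu(w_\bx)\leq1+p(\nu h(\tau)+\nu^2+o(1))$.
Markov's inequality for $W_\bx^\nu$ under $\bb P_\bx$, with \eqref{eq:tau1} and
\eqref{eq:tau2}, yields
$$
\bb P_\bx[W_\bx>e^{(1-\theta/4)H}]
\leq e^{-\nu(1-\theta/4)H}(\bb Ew_\bx^{1+\nu})^M
\leq\exp\big((-\nu\theta/4+C\nu^2+o(1))H\big).
$$
Take $\nu$ to be a small constant depending on $\theta$, and use $H\geq\ell/2$.
\end{proof}

If $\tau=1$, then $r>\lambda_-/2\geq(r+D)/2$, so $r>D$ and $\chi\equiv1$. By (d),
$\bb P_\bx=\bb P$, and Lemma~\ref{lem:planted} applied to any fixed $K$-sparse
$\bx$ proves the proposition. From now on we assume $\tau<1$.

\subsubsection{Choosing the segment at random}

Fix $K$ disjoint blocks of $B:=\lfloor N/K\rfloor$ coordinates, and note that
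$1/B\leq2e^{-a}$. Independently in each block, pick one coordinate uniformly and
give it a value uniform on $\frac1{4\sqrt K}([-2,-1]\cup[1,2])$. Set all other
coordinates to zero. Let $\mu$ be the law of the resulting vector $\bx$. This
vector is $K$-sparse with $1/4\leq\|\bx\|\leq1/2$, so $\bx^\pm\in\cl K$. Put
$$
s:=e^{-(1-\theta/8)b}.
$$
By \eqref{eq:basic}, $2\epsilon\leq s\leq1/4$.

\begin{lemma}
\label{lem:prior}
If $\bx,\by$ are independent with law $\mu$, then
$$
\bb P[\|\bx-\by\|<s]\leq e^{-(1-\theta/8-o(1))H},\qquad
\bb Ee^{A(\bx^T\by)^2}\leq\Big(1-\frac A{2D}\Big)^{-1/2}\quad(0\leq A<2D).
$$
\end{lemma}
\begin{proof}
Let $\nu:=1+8s^2(a+b)$, and let $\bz$ be the restriction of $\bx-\by$ to one
block. If the two chosen coordinates differ, then $\|\bz\|^2\geq1/(8K)$. They
coincide with probability $1/B$, and in that case the difference of the two
values has density at most $2\sqrt K$. Thus
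$$
\bb Ee^{-\nu K\|\bz\|^2/s^2}\leq e^{-(a+b)}+2e^{-a}\cdot2\sqrt\pi\,s\leq9se^{-a}.
$$
Markov's inequality gives $\bb P[\|\bx-\by\|<s]\leq(9se^{\nu-a})^K$. This is the
first claim, since $\nu+\log9=o(a+b)$.

For the second claim we use the following variant of an inequality of Kearns and
Saul \cite{KS}:
$$
1+B^{-1}(\cosh y-1)\leq\exp\big(2y^2/(1+a)\big),\qquad y\in\bb R.
$$
If $|y|\geq(1+a)/2$, it holds because the left side is at most $e^{|y|}$.
Otherwise
$B^{-1}(\cosh y-1)\leq y^2e^{|y|-a}\leq y^2e^{(1-a)/2}\leq2y^2/(1+a)$.

The blocks contribute independent symmetric terms to $\bx^T\by$. Each is bounded
by $1/(4K)$ and is nonzero with probability $1/B$. Since $D=K(1+a)$, we obtain
$\bb Ee^{v\,\bx^T\by}\leq e^{v^2/(8D)}$ for all real $v$. Take $v=\sqrt{2A}\,g$
and integrate against $\gamma(g)\,\ud g$.
\end{proof}

\subsubsection{The second moment}

Let $G_\bx$ be the event that $d(\bx^-,\bx^+)\leq r$ and
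$W_\bx\leq e^{(1-\theta/4)H}$, and define
$$
Z:=\int W_\bx\one_{G_\bx}\,\ud\mu(\bx).
$$
If $Z>0$, a segment as in Proposition~\ref{prop:lower} exists. By
Lemma~\ref{lem:planted},
$\bb EZ=\int\bb P_\bx[G_\bx]\,\ud\mu(\bx)\geq1-2\alpha^{-c}$.

To bound $\bb EZ^2$ we split the pairs $(\bx,\by)$ by distance. If
$\|\bx-\by\|<s$, the truncation in $G_\bx$ gives
$$
\bb E[W_\bx\one_{G_\bx}W_\by\one_{G_\by}]\leq e^{(1-\theta/4)H}\,\bb EW_\by
=e^{(1-\theta/4)H}.
$$
If $\|\bx-\by\|\geq s$, we drop the indicators. Lemma~\ref{lem:weights}(c) gives
$\bb E[W_\bx W_\by]\leq e^{A(\bx^T\by)^2}$ with $A:=CM\kappa$. By
\eqref{eq:basic}, \eqref{eq:par}, \eqref{eq:tau2} and \eqref{eq:p0},
$$
A\leq CD\big(\alpha^{-2\theta}+b\sqrt{\epsilon t}+b\,\epsilon t^2/s\big)
\leq CD\big(\alpha^{-2\theta}+b^3e^{-\theta b/8}\big)\leq D\alpha^{-c}.
$$
Lemma~\ref{lem:prior} now shows that
$$
\bb EZ^2\leq e^{-(\theta/8-o(1))H}+(1-\alpha^{-c}/2)^{-1/2}\leq1+C\alpha^{-c}.
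$$
By Cauchy--Schwarz, $\bb P[Z>0]\geq(\bb EZ)^2/\bb EZ^2\geq1-C\alpha^{-c}$.
Decreasing $c$ absorbs $C$, and Proposition~\ref{prop:lower} is proved.

\subsection{The Number of Measurements}
\label{sec:threshold}

We prove Corollary~\ref{cor:threshold}. Take $K=N$ and $r=0$, and put
$L:=\log(1/\epsilon_0)$. Here $o(1)$ refers to $\epsilon_0\to0$ with
$(\delta,\theta)$ fixed, uniformly in $N$ and $\eta$. Adding measurements cannot
increase $\cl E_\delta$. It therefore suffices to treat the smallest admissible
$M$ in the first implication and the largest in the second.

For the first, take $u=\log(1/\eta)$. Then $\alpha=M/(N+u)$ lies between
$\delta/\epsilon_0$ and $3\delta L/\epsilon_0$. So $\alpha\to\infty$ and
$b=(1+o(1))L$, which gives
$$
\epsilon_+\leq\sqrt{\pi/2}\,\delta(Nb+u)/M\leq(1+o(1))\epsilon_0/(1+\theta).
$$
Apply Proposition~\ref{prop:upper} with $\theta/2$ in place of $\theta$.

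For the second, take $u=0$. Now
$\alpha=(1-\theta+o(1))\sqrt{\pi/2}\,\delta L/\epsilon_0$, and again
$b=(1+o(1))L$. The first term in \eqref{eq:eps} is the smaller one, so
$\epsilon_-=(1+o(1))\epsilon_0/(1-\theta)$. Apply
Proposition~\ref{prop:lower} with $\theta/2$ in place of $\theta$, noting that
$\alpha\geq1/\epsilon_0$.

\subsection{The Optimal Decoder}
\label{sec:decoder}

We prove Theorem~\ref{thm:decoder}. The lower bound follows from
Theorem~\ref{thm:frame} and $\cl R_\delta\geq\frac12\cl E_\delta$.

For the upper bound we use an inequality of Linhart \cite{Lin}; see also
\cite[Theorem 1.4(i)]{BH}. It states that every compact convex set
$T\subset\bb R^N$ satisfies $V_1(T)\geq2\rad(T)$. Here $V_1$ is the mean width,
normalized so that its value on a segment is the length. Applied to the convex
hull of a finite set $P$, it reads
\begin{equation}
\label{eq:linhart}
\wid(P)\geq2\sqrt{2/\pi}\,\rad(P).
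\end{equation}

We work in the main regime of Sec.~\ref{sec:upper}, with $K=N$, $r=u=0$ and
$\epsilon=(1+\theta)\epsilon_\star$. Suppose that some cell has circumradius
greater than $\epsilon/2$. By compactness of closed balls, it contains a finite
set of circumradius $R>\epsilon/2$.

We reduce this set to $J$ points by Maurey's sampling argument (compare the
core-sets of \cite{BC}). The circumcenter is a convex combination of points of
the set at distance exactly $R$ from it. Draw $J$ points independently according
to these coefficients. Their mean squared distance to their own average has
expectation $(1-1/J)R^2$, and it never exceeds their squared circumradius. Hence
some $J$ points of the cell, with repetitions allowed, have circumradius at
least $(1-\theta/4)\epsilon/2$. The cell is convex, so we can contract these
points towards the first one until equality holds. Their diameter is then at
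most $\epsilon$.

Approximate the first point by a net of $\bb B^N$, and the $J-1$ differences from
it by a net of $\epsilon\bb B^N$, each within $\epsilon/(2\ell^2)$. The
resulting set $P$ belongs to a deterministic family of size at most
$$
(C\ell^2e^b)^N(C\ell^2)^{N(J-1)}=e^{H_++o(\lambda_+)}.
$$
It has diameter at most $2\epsilon$, and
$\rad(P)\geq(1-\theta/4)\epsilon/2-\epsilon/\ell^2$. By \eqref{eq:linhart} it
satisfies the hypotheses of Lemma~\ref{lem:firm} with $j=1$. But its points are
within $\epsilon/\ell^2$ of points of a single cell. On the event of
Lemma~\ref{lem:outliers}, at most $Jn/\sqrt\ell$ rows therefore cut it firmly. A
union bound over the members of the family satisfying those hypotheses gives
$$
\bb P[\cl R_\delta(\bb B^N)>\epsilon/2]\leq e^{-n\ell}+e^{-c\lambda_+}\leq\alpha^{-c}.
$$

\appendix

\section{Proof of Lemma~\ref{lem:weights}}
\label{app:weights}

We start from a weight that has the right average over the dither. We correct it
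slightly so that, for each value of the dither, it has mean one and is orthogonal
to $g_\bx$. We then estimate the correlation between two weights.

\paragraph*{A preliminary weight.}
Write $R=\|\bx\|$, $R_\pm=R\pm\epsilon/2$, $g=g_\bx$ and $\beta=1-\tau$. Then
$X_\bx=|\lfloor(R_+g+\xi)/\delta\rfloor-\lfloor(R_-g+\xi)/\delta\rfloor|$ is a
function of $(R,g,\xi)$ alone, and so are the weights below. Put
$$
m(g):=\frac{\beta}{1-\beta\sigma|g|}\ \text{ for }|g|\leq t,\qquad
m(g):=0\ \text{ for }|g|>t,
$$
and
$$
f_\bx:=m(g)\,(X_\bx-\sigma|g|),\qquad \tilde w_\bx:=\chi(g)-f_\bx .
$$
By \eqref{eq:par}, $0\leq m\leq\theta^{-2}$. For $|g|\leq t$ we have
\begin{equation}
\label{eq:wtilde}
\tilde w_\bx=\frac{1-\beta I_\bx}{1-\beta\sigma|g|},\qquad
f_\bx-\beta I_\bx=-\beta\sigma|g|\,\tilde w_\bx .
\end{equation}
In particular $0\leq\tilde w_\bx\leq\theta^{-2}\chi(g)$ everywhere. Given $g$
with $|g|\leq t$, the variable $X_\bx$ is Bernoulli with mean $\sigma|g|$. Hence
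\begin{equation}
\label{eq:f}
\bb E_\xi f_\bx=0,\qquad \bb E_\xi|f_\bx|\leq C\sigma|g|,\qquad
\bb Ef_\bx^2\leq C\sigma .
\end{equation}

\paragraph*{The correction.}
Fix $\xi$ and $R$, and regard $X_\bx$, $f_\bx$ and $\tilde w_\bx$ as functions of
$g$. Let $S(y)\in[0,1)$ be the fractional part of $(y+\xi)/\delta$. For $g>0$ we
have $X_\bx-\sigma g=S(R_-g)-S(R_+g)$. So, for $y>0$,
$$
\int_0^y(X_\bx-\sigma g)\,\ud g=U(R_-)-U(R_+),\qquad
U(\varrho):=\frac1\varrho\int_0^{\varrho y}S .
$$
The function $U$ is locally Lipschitz, with
$U'(\varrho)=(yS(\varrho y)-U(\varrho))/\varrho$ almost everywhere. Both terms in
the numerator lie in $[0,y]$. The integral is therefore at most
$\epsilon y/R_-\leq5\epsilon y$ in absolute value. The same bound holds for the
integral of $X_\bx-\sigma|g|$ over $[-y,0]$.

For $j\in\{0,1\}$ define
$$
F_j^\pm:=\int_{\pm g>0}|g|^jf_\bx\,\gamma(g)\,\ud g,\qquad
\Delta:=\max_{j,\pm}|F_j^\pm|.
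$$
The functions $\one_{\pm g>0}|g|^jm(g)\gamma(g)$ vanish outside $[-t,t]$ and have
total variation at most $C$. Integration by parts gives $\Delta\leq C\epsilon t$
for every $\xi$. Also, \eqref{eq:f} gives $\bb E_\xi\Delta\leq C\sigma$. Thus
\begin{equation}
\label{eq:Delta}
\Delta\leq C\epsilon t=o(1),\qquad \bb E_\xi\Delta^2\leq C\sigma\epsilon t .
\end{equation}

Let $A_j^\pm:=\int_{\pm g>0}|g|^j\tilde w_\bx\,\gamma(g)\,\ud g$. Then
$A_j^\pm=A_j-F_j^\pm$, where $A_0=(1-p_0)/2$ and $A_1=(2\pi)^{-1/2}+o(1)$ do not
depend on the sign. Define
$$
\zeta_\pm:=\frac{(1-p_0)A_1^\mp}{A_0^+A_1^-+A_0^-A_1^+},\qquad
w_\bx:=\frac{\zeta_+\one_{g\geq0}+\zeta_-\one_{g<0}}{1-p_0}\ \tilde w_\bx .
$$
If all $F_j^\pm$ vanished we would have $\zeta_\pm=1$. The denominator of
$\zeta_\pm$ is bounded away from zero, so $|\zeta_\pm-1|\leq C\Delta=o(1)$, and
$w_\bx\geq0$. By construction $\zeta_+A_0^++\zeta_-A_0^-=1-p_0$ and
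$\zeta_+A_1^+=\zeta_-A_1^-$. This means that, \emph{for every} $\xi$,
\begin{equation}
\label{eq:orth}
\int w_\bx\,\gamma(g)\,\ud g=1,\qquad \int g\,w_\bx\,\gamma(g)\,\ud g=0 .
\end{equation}
Put $\bar\chi_\bx:=\chi(g_\bx)-(1-p_0)$ and $v_\bx:=(1-p_0)w_\bx-\tilde w_\bx$.
By \eqref{eq:Delta},
\begin{equation}
\label{eq:decomp}
(1-p_0)(w_\bx-1)=\bar\chi_\bx-f_\bx+v_\bx,\qquad
\bb E\bar\chi_\bx^2\leq p_0,\qquad \bb Ev_\bx^2\leq C\sigma\epsilon t .
\end{equation}

\paragraph*{Properties (a), (b) and (d).}
We have $w_\bx\leq(1+o(1))\tilde w_\bx\leq C\chi(g)$. When $I_\bx=1$,
\eqref{eq:wtilde} gives $\tilde w_\bx\leq\tau(1+C\sigma|g|)$. Hence
$$
\bb E[w_\bx I_\bx]\leq(1+o(1))\,\tau\,\bb E\big[\sigma|g|(1+C\sigma|g|)\big]
=(1+o(1))\tau p,
$$
which is (a). Next,
$$
(1-p_0)(w_\bx-w_\bx^\circ)=\bar\chi_\bx+v_\bx-(f_\bx-\beta I_\bx)-p_0\beta I_\bx .
$$
By \eqref{eq:wtilde}, \eqref{eq:decomp} and \eqref{eq:p0}, the right side has
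mean square at most $C(p_0+\sigma\epsilon t+\sigma^2)=o(\sigma)$. This is (b).
If $\tau=1$ and $\chi\equiv1$, then $f_\bx=0$, $p_0=0$ and $\zeta_\pm=1$. This is
(d).

\paragraph*{Correlation of two separated segments.}
Let $\|\bx-\by\|\geq s\geq2\epsilon$. We claim that
\begin{equation}
\label{eq:ff}
|\bb E[f_\bx f_\by]|\leq C\sigma\epsilon t^2/s .
\end{equation}
For fixed $\bphi$, the variable $X_\bx$ counts the points of $\delta\bb Z-\xi$ in
a half-open interval $T$ with endpoints $\bphi^T\bx^\pm$. Therefore
$$
\frac1\delta\int_0^\delta X_\bx\,e^{-2\pi\mathrm ik\xi/\delta}\,\ud\xi
=\frac1\delta\int_Te^{2\pi\mathrm iky/\delta}\,\ud y
=\sigma|g_\bx|\ \bb E_\bz\,e^{2\pi\mathrm ik\bphi^T\bz/\delta},
$$
where $\bz$ is uniform on the segment $[\bx^-,\bx^+]$. Let $\bz'$ be independent
and uniform on $[\by^-,\by^+]$. Put $\psi(g):=|g|m(g)$ and
$\Psi_L(y):=\sum_{0<|k|\leq L}e^{2\pi\mathrm iky}$. The zeroth Fourier
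coefficient of $f_\bx$ in $\xi$ vanishes, so Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\bb E[f_\bx f_\by]=\sigma^2\lim_{L\to\infty}\bb E_{\bz,\bz'}\,\bb E_\bphi
\Big[\psi(g_\bx)\,\psi(g_\by)\,\Psi_L\big(\bphi^T(\bz-\bz')/\delta\big)\Big].
\end{equation}

Fix $\bz$ and $\bz'$, and note that $\|\bz-\bz'\|\geq s-\epsilon\geq s/2$.
Condition on the component of $\bphi$ orthogonal to $\bz-\bz'$, and let $y$ be
the remaining standard normal coordinate. The inner expectation becomes
$$
\int F(y)\,\Psi_L\big(y\|\bz-\bz'\|/\delta\big)\,\ud y,\qquad
F(y):=\psi(g_\bx)\,\psi(g_\by)\,\gamma(y),
$$
where $g_\bx$ and $g_\by$ are affine in $y$. Both the supremum and the total
variation of $\psi$ are at most $Ct$. So $F$ has total variation at most $Ct^2$,
and it vanishes at infinity. The function $\Psi_L$ has the primitive
$\sum_{k=1}^L\sin(2\pi ky)/(\pi k)$, which is classically bounded by an absolute
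constant, uniformly in $L$ and $y$. Integration by parts bounds the integral by
$Ct^2\delta/s$ in absolute value. Since $\sigma^2\delta=\sigma\epsilon$,
\eqref{eq:parseval} yields \eqref{eq:ff}.

Now let $\Gamma(\bx,\by):=\bb E[w_\bx w_\by]-1=\bb E[(w_\bx-1)(w_\by-1)]$, and
expand it using \eqref{eq:decomp}. The terms $\bb E[\bar\chi_\bx f_\by]$ and
$\bb E[f_\bx\bar\chi_\by]$ vanish on averaging over $\xi$. The term
$\bb E[\bar\chi_\bx\bar\chi_\by]$ is at most $p_0$ in absolute value. By
Cauchy--Schwarz and $p_0\leq\sigma$, the terms containing $v_\bx$ or $v_\by$
contribute at most $C\sigma\sqrt{\epsilon t}$. With \eqref{eq:ff} we conclude
that
\begin{equation}
\label{eq:crude}
|\Gamma(\bx,\by)|\leq C\kappa\qquad\text{whenever }\|\bx-\by\|\geq s .
\end{equation}
Neither the weights, as functions of $(R,g,\xi)$, nor this argument depend on the
ambient dimension. So \eqref{eq:crude} also holds for vectors of $\bb R^2$, even
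if $N=1$.

\paragraph*{Property (c).}
Expand $w_\bx$ in the orthonormal Hermite polynomials $\mathsf H_k$. By
\eqref{eq:orth},
$$
w_\bx=1+\sum_{k\geq2}\hat w_k(\|\bx\|,\xi)\,\mathsf H_k(g_\bx).
$$
The correlation of $g_\bx$ and $g_\by$ is $\rho:=\bx^T\by/(\|\bx\|\|\by\|)$, and
hence
$$
\Gamma(\bx,\by)=\sum_{k\geq2}\rho^k\,
\bb E_\xi\big[\hat w_k(\|\bx\|,\xi)\,\hat w_k(\|\by\|,\xi)\big].
$$
Two vectors of $\bb R^2$ with the same norm $R\in[1/4,1/2]$ and with $\rho=1/2$
are at distance $R\geq s$. Applying \eqref{eq:crude} to them shows that
$$
\sum_{k\geq2}2^{-k}\,\bb E_\xi\,\hat w_k(R,\xi)^2\leq C\kappa
\qquad\text{for every }R\in[1/4,1/2].
$$
If $|\rho|\leq1/2$, then $|\rho|^k\leq4\rho^22^{-k}$ for all $k\geq2$, and
Cauchy--Schwarz gives $|\Gamma(\bx,\by)|\leq C\kappa\rho^2$. If $|\rho|>1/2$ and
$\|\bx-\by\|\geq s$, the same bound follows directly from \eqref{eq:crude}.
Since $|\rho|\leq16|\bx^T\by|$, this proves (c) and completes the proof of the
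lemma.\qed

\end{document}
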